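\documentclass[11pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\dd{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}^2}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Derivation of the Linear Boltzmann Equation]{A Short Derivation of the Linear Boltzmann Equation from a Rayleigh Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tagged sphere moves on the three dimensional torus through independent background spheres, which deflect it but keep their own velocities. Matthies, Stone and Theil proved that in the Boltzmann-Grad limit its distribution converges in total variation, on any bounded time interval, to a solution of the linear Boltzmann equation. We give a short, self-contained proof under weaker assumptions on the data. It follows Gallavotti's scheme but needs no recollision estimates and no cut-offs. The reason is that a collision does not see the tangential velocity of the background particle, and in the limit the tangential velocities which cause a second contact lie on countably many lines in a plane.
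\end{abstract}

\maketitle

\section{Introduction}

Large systems of particles at low density are described by kinetic equations. For hard spheres this was proved by Lanford \cite{lanford} for short times, and by Deng, Hani and Ma \cite{dhm} for as long as the Boltzmann equation has a regular solution. Far less machinery should be needed to follow a single particle through a background which it does not disturb. Such a model, with a background that may be far from equilibrium, was studied by Matthies, Stone and Theil \cite{mst}. In this paper we prove their main theorem using only the change of variables formula and the basic theorems of integration.

\subsection{The Lorentz and Rayleigh Gas}

In the Lorentz gas the scatterers are fixed. Gallavotti \cite{gallavotti} derived the linear Boltzmann equation for Poisson distributed scatterers, and his result was extended by Spohn \cite{spohn78} and by Boldrighini, Bunimovich and Sinai \cite{bbs}. Longer time scales were reached by Lutsko and T\'oth \cite{lt} with a coupling argument.

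In the Rayleigh gas the scatterers move. Derivations for a background in equilibrium go back to \cite{blls,spohn80}, and Bodineau, Gallagher and Saint-Raymond \cite{bgs} obtained Brownian motion when the background particles also collide with each other. The proof in \cite{mst} allows a general velocity distribution. It derives Kolmogorov equations for the particle system and for its limit on a space of collision trees, and compares them through a differential inequality. The limit equation is solved by the perturbation theory of positive semigroups \cite{ba}. This method was extended to inhomogeneous backgrounds by Matthies and Stone \cite{ms}, and made quantitative by Matthies and Syntaka \cite{msy}.

The work closest to ours is that of Nota, Winter and Lods \cite{nwl}. They carry out Gallavotti's argument for a related Rayleigh gas, with Poisson distributed Maxwellian obstacles in $\R^3$ which recoil at collisions, and they obtain a rate of convergence.

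\subsection{Recollisions}

Gallavotti's argument prescribes a path for the tagged particle, places one scatterer at each of its corners and keeps all other scatterers away from it. This bounds the law of the particle from below, and conservation of mass turns the lower bound into convergence. The construction fails if the scatterer placed at some corner also touches the path at another time. A later contact is called a recollision and an earlier one an interference. Estimating these two events is the hardest part of \cite{nwl}. Since the speed of the tagged particle is not conserved, it also requires control of the number of collisions.

Our simplification is to replace these estimates by one observation. A collision depends on the velocity of the background particle only through its normal component. The tangential component can therefore be varied over a plane \emph{while the whole path, past and future, stays fixed}. At diameter zero a second contact confines this component to countably many lines, which have no area. This excludes recollisions and interferences together, including those that wind around the torus. We never have to truncate the velocities, the collision angles, the flight times or the number of collisions.

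The rest of the argument is an economical arrangement of known ideas. The change of variables and the tube bound in section~\ref{sec:emp} are Gallavotti's, and appear for moving obstacles in \cite{nwl}. The plane of tangential velocities is the one in Carleman's representation of the gain term \cite{carleman}, which is used in both \cite{mst} and \cite{nwl}. The space of histories and the idealized distribution are taken from \cite{mst}. That paper also concludes from a one-sided bound and a qualitative statement about good histories, in the manner of Scheff\'e's lemma. Section~\ref{sec:aux} is the classical construction of the minimal solution for a jump process \cite{feller}, combined with a moment bound. None of the results of these works is assumed.

\section{Model and Main Result}

Let $U:=\R^3/\Z^3$ and fix $0<T<\infty$. The initial state $(x_0,v_0)\in U\times\R^3$ of the tagged particle has probability density $f_0$. The initial states $(y,w)$ of the $N$ background particles are independent of it and of each other, with $y$ uniform in $U$ and $w$ distributed according to a probability density $g_0$. We assume throughout that
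\begin{equation}\label{eq-assumption}
\int_{U\times\R^3}|v|\,f_0(x,v)\dd x\dd v<\infty,\qquad \int_{\R^3}|w|^2g_0(w)\dd w<\infty .
\end{equation}
All particles have diameter $\eps$, where $N\eps^2=1$ and $N$ is so large that $\eps<1/4$.

A background particle is at $y+tw$ at time $t$. The state of the tagged particle is denoted by $(x(t),v(t))$, and it moves freely while all background centres are at distance greater than $\eps$. When it meets a particle with velocity $w$ and centre $x(t)+\eps\nu$, $\nu\in\Sph$, its velocity jumps from $v$ to
\begin{equation}\label{eq-rule}
v':=v-\big((v-w)\cdot\nu\big)\nu .
\end{equation}

Call an initial configuration \emph{regular} if the tagged particle overlaps no other particle at time $0$, and these rules produce a motion on $[0,T]$ with finitely many contacts, each at a time in $(0,T)$, with a single particle and with $(v-w)\cdot\nu>0$. This motion is then unique. Any other configuration may be given an arbitrary measurable motion, or be discarded. Let $\hat f^N_t$ be the resulting distribution of $(x(t),v(t))$, a measure of mass at most one.

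To state the limit equation put $w':=w+((v-w)\cdot\nu)\nu$ and
\begin{align*}
b(v,w,\nu)&:=g_0(w)\,[(v-w)\cdot\nu]_+,\\
\lambda(v)&:=\int_{\R^3}\int_{\Sph}b(v,w,\nu)\dd\nu\dd w=\pi\int_{\R^3}|v-w|\,g_0(w)\dd w\in(0,\infty),\\
Q^+[f](x,v)&:=\int_{\R^3}\int_{\Sph}f(x,v')\,g_0(w')\,[(v-w)\cdot\nu]_+\dd\nu\dd w .
\end{align*}
The linear Boltzmann equation with initial datum $f_0$ is
\begin{equation}\label{eq-linboltz}
\partial_tf_t=-v\cdot\partial_xf_t+Q^+[f_t]-\lambda f_t .
\end{equation}

\begin{deff}\label{def-solution}
Let $(S(t)h)(x,v):=e^{-t\lambda(v)}h(x-tv,v)$. A \emph{solution} of \eqref{eq-linboltz} is a function $f\in C([0,T];L^1(U\times\R^3))$ such that $\sup_t\|(1+|v|)f_t\|_{L^1}<\infty$ and
\begin{equation}\label{eq-duhamel}
f_t=S(t)f_0+\int_0^tS(t-s)Q^+[f_s]\dd s,\qquad 0\le t\le T.
\end{equation}
\end{deff}

\begin{thm}\label{thm-main}
Assume \eqref{eq-assumption}. Then \eqref{eq-linboltz} has a unique solution $f$, each $f_t$ is a probability density, and
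\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\|\hat f^N_t-f_t\|_{TV}=0 .
\]
\end{thm}

\subsection{Remarks}
\begin{enumerate}
\item Theorem~\ref{thm-main} contains \cite[Theorem 2.3]{mst}. There it is assumed in addition that $f_0$ has a finite second moment and that $(1+|w|^4)g_0$ is essentially bounded. Our solution is also a mild solution in the sense used there, see section~\ref{sec:mild}.
\item The proof gives total variation convergence of the entire collision history, and so of the entire path on $[0,T]$. This is theorem~\ref{thm-conv}.
\item We do not need to know that the particle dynamics are almost surely well defined. The proof shows that the probability of an irregular configuration tends to zero. Conditioning on the absence of initial overlap only increases the probability of a set of regular configurations, so the theorem holds for the conditioned data too.
\item Unlike the longer arguments in \cite{nwl,msy}, the proof gives no rate of convergence.
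\end{enumerate}

\subsection{Method of Proof}

In section~\ref{sec:ideal} we write down a probability density $P$ on collision histories whose marginal at time $t$ is $f_t$. In section~\ref{sec:emp} we show that the law of the true history is at least $\rho_NP$ for an explicit factor $0\le\rho_N\le1$. In section~\ref{sec:conv} we show that $\rho_N\to1$ almost everywhere, and dominated convergence finishes the proof. The facts we need about equation \eqref{eq-linboltz} itself are proved in section~\ref{sec:aux}.

\subsection{History Set Up}

\begin{deff}
A \emph{history} on $[0,t]$ is a list
\[
\Phi=\big((x_0,v_0),(t_1,\nu_1,w_1),\dots,(t_n,\nu_n,w_n)\big),\qquad n\ge0,
\]
with $0<t_1<\dots<t_n<t$ and $(v_{j-1}-w_j)\cdot\nu_j>0$ for $1\le j\le n$, where
\begin{equation}\label{eq-vj}
v_j:=v_{j-1}-\big((v_{j-1}-w_j)\cdot\nu_j\big)\nu_j .
\end{equation}
Put $t_0:=0$ and $t_{n+1}:=t$. The \emph{path} of $\Phi$ is given by $v(s):=v_j$ for $t_j\le s<t_{j+1}$, $v(t):=v_n$ and $x(s):=x_0+\int_0^sv(\sigma)\dd\sigma$.
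\end{deff}

The path does not depend on $\eps$. The histories with $n$ collisions form an open subset of $U\times\R^3\times(\R\times\Sph\times\R^3)^n$, on which $\mathrm{d}\Phi$ denotes the product of the Lebesgue and surface measures. Let $\cH_t$ be the disjoint union of these sets over $n\geq0$. We write $\langle\varphi,h\rangle:=\int_{U\times\R^3}\varphi h\dd x\dd v$.

\section{The Idealized Distribution}\label{sec:ideal}

In this section we describe the limit on the level of histories. Consider a particle which starts with law $f_0$ and moves freely between jumps. When its velocity is $v$ it waits for an exponential time of rate $\lambda(v)$, draws $(w,\nu)$ with density $b(v,w,\nu)/\lambda(v)$, and jumps to the velocity $v'$. Multiply the densities of the successive waiting times and marks by the probability that there is no further jump before time $t$. This shows that, on the event that there are finitely many jumps in $[0,t]$, the history up to time $t$ has density
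\begin{equation}\label{eq-P}
P_t(\Phi):=e^{-\Lambda_t(\Phi)}f_0(x_0,v_0)\prod_{j=1}^nb(v_{j-1},w_j,\nu_j),\qquad
\Lambda_t(\Phi):=\int_0^t\lambda(v(s))\dd s .
\end{equation}
When $t=T$ we drop the subscript and write $\cH$, $P$ and $\Lambda$.

\begin{thm}\label{thm-ideal}
$P$ is a probability density on $\cH$. For each $t\in[0,T]$ the image of $P\dd\Phi$ under $\Phi\mapsto(x(t),v(t))$ has density $f_t$, where $f$ is the solution of \eqref{eq-linboltz}.
\end{thm}

The solution is constructed by iteration. The following proposition is proved in section~\ref{sec:aux}.

\begin{prop}\label{prop-linboltz}
Define $f^{(0)}:=0$ and
\begin{equation}\label{eq-iterate}
f^{(k+1)}_t:=S(t)f_0+\int_0^tS(t-s)Q^+[f^{(k)}_s]\dd s .
\end{equation}
Then $f^{(k)}$ increases to the unique solution $f$ of \eqref{eq-linboltz}, and each $f_t$ is a probability density.
\end{prop}

We also need the weak form of the gain term. The map $(v,w,\nu)\mapsto(v',w',-\nu)$ is an involution which preserves both the measure and the quantity $(v-w)\cdot\nu$. Hence for $\varphi,h\ge0$,
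\begin{equation}\label{eq-weak}
\langle\varphi,Q^+[h]\rangle=\int\varphi(x,v')\,h(x,v)\,b(v,w,\nu)\dd\nu\dd w\dd x\dd v .
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm-ideal}]
We show by induction on $k$ that for all $t$ and all measurable $\varphi\ge0$,
\begin{equation}\label{eq-marginal}
\int_{\cH_t\cap\{n<k\}}\varphi(x(t),v(t))\,P_t(\Phi)\dd\Phi=\langle\varphi,f^{(k)}_t\rangle .
\end{equation}
For $k=0$ both sides vanish. Assume \eqref{eq-marginal} and consider the integral over $\{n\le k\}$. The histories with $n=0$ contribute $\langle\varphi,S(t)f_0\rangle$. Any other history consists of a last collision $(s,\nu,w)$ and a history $\bar\Phi\in\cH_s$ with fewer than $k$ collisions. If $(x,v)$ is the final state of $\bar\Phi$, then $P_t(\Phi)=P_s(\bar\Phi)\,b(v,w,\nu)\,e^{-(t-s)\lambda(v')}$. By the inductive hypothesis these histories contribute
\[
\int_0^t\!\int e^{-(t-s)\lambda(v')}\varphi(x+(t-s)v',v')\,f^{(k)}_s(x,v)\,b(v,w,\nu)\dd\nu\dd w\dd x\dd v\dd s .
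\]
By \eqref{eq-weak} this equals $\int_0^t\langle\varphi,S(t-s)Q^+[f^{(k)}_s]\rangle\dd s$, which completes the induction.

Let $k\to\infty$ in \eqref{eq-marginal}. The choice $\varphi=1$ shows that $P_t$ has mass one, so the process almost surely has finitely many jumps in $[0,t]$. General $\varphi$ then shows that its state at time $t$ has density $f_t$. Since its history on $[0,T]$ has density $P$, the theorem follows.
\end{proof}

\section{The Empirical Distribution}\label{sec:emp}

We now turn to the particle system. For a Borel set $A\subset\cH$ let $\hat P^N(A)$ be the probability that the initial configuration is regular and that the collisions of the tagged particle form a history in $A$. The aim of this section is a lower bound for $\hat P^N$.

To produce the $j$th collision of a history $\Phi$, a background particle must start at $(y_j,w_j)$, where
\begin{equation}\label{eq-yj}
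y_j:=x(t_j)+\eps\nu_j-t_jw_j .
\end{equation}
At time $s$ this particle is at $x(s)+\eps\nu_j+r_j(s)$, where
\begin{equation}\label{eq-rj}
r_j(s):=(s-t_j)w_j-\int_{t_j}^sv(\sigma)\dd\sigma\in\R^3 .
\end{equation}

\begin{deff}\label{def-good}
For $\eps\ge0$ the set $\cG(\eps)$ of \emph{good} histories consists of those $\Phi\in\cH$ with
\[
\dist\big(\eps\nu_j+r_j(s),\Z^3\big)>\eps\qquad\text{for all }1\le j\le n\text{ and }s\in[0,T]\setminus\{t_j\}.
\]
\end{deff}

In other words each of the $n$ particles touches the path only at the intended time. The set $\cG(\eps)$ is Borel, because for each $j$ and $m$ the histories which violate the condition at some $s$ with $|s-t_j|\ge1/m$ form a closed set.

\begin{thm}\label{thm-emp}
$\hat P^N\ge\rho_NP\dd\Phi$ as measures on $\cH$, where
\begin{equation}\label{eq-rho}
\rho_N(\Phi):=\mathbf 1_{\cG(\eps)}(\Phi)\;\prod_{j=0}^{n-1}\Big(1-\frac jN\Big)\;e^{\Lambda(\Phi)}\Big[1-\frac{\Lambda(\Phi)+5\eps}{N}\Big]_+^N .
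\end{equation}
\end{thm}

The product vanishes for $n>N$, and $[1-a/N]_+^N\le e^{-a}$, so $0\le\rho_N\le1$. The proof uses two lemmas, one for the particles which collide and one for those which do not.

\begin{lem}\label{lem-jacobian}
On histories with $n$ collisions the smooth map
\[
\Theta(\Phi):=\big((x_0,v_0),(y_1,w_1),\dots,(y_n,w_n)\big)
\]
has Jacobian $\prod_{j=1}^n\eps^2(v_{j-1}-w_j)\cdot\nu_j>0$. In particular it is a local diffeomorphism.
\end{lem}

\begin{proof}
The variables $x_0,v_0,w_1,\dots,w_n$ are unchanged, and $y_j$ does not depend on $(t_i,\nu_i)$ for $i>j$. So the derivative is block triangular. Since $x(t_j)=x(t_{j-1})+(t_j-t_{j-1})v_{j-1}$, the block $\partial y_j/\partial(t_j,\nu_j)$ has columns $v_{j-1}-w_j$, $\eps e_1$ and $\eps e_2$, where $e_1,e_2$ is an orthonormal basis of $\nu_j^\perp$. Its determinant has absolute value $\eps^2(v_{j-1}-w_j)\cdot\nu_j$.
\end{proof}

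\begin{lem}\label{lem-tube}
Let $K(\Phi)$ be the set of $(y,w)\in U\times\R^3$ such that $y+sw$ is within distance $\eps$ of $x(s)$ for some $s\in[0,T]$. Then
\[
\kappa(\Phi):=\int_{K(\Phi)}g_0(w)\dd y\dd w\le\frac{\Lambda(\Phi)+5\eps}{N}.
\]
\end{lem}

\begin{proof}
For fixed $w$ the point $y$ must lie within distance $\eps$ of the polygonal line $s\mapsto x(s)-sw$. Moving a ball of radius $\eps$ along a segment of length $\ell$ covers a new volume of at most $\pi\eps^2\ell$, in $\R^3$ and hence also in $U$. So these points $y$ fill a volume of at most
\[
\tfrac43\pi\eps^3+\pi\eps^2\int_0^T|v(s)-w|\dd s .
\]
Integrate against $g_0(w)$ and use $\eps^2=1/N$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-emp}]
It is enough to bound $\hat P^N(A)$ for a Borel set $A\subset\cG(\eps)$ of histories with the same number $n\le N$ of collisions. For a list $\mathbf i=(i_1,\dots,i_n)$ of distinct labels let $E_{\mathbf i}$ be the following event: for some $\Phi\in A$, the tagged particle and the particles $i_1,\dots,i_n$ start at $\Theta(\Phi)$, and the remaining $N-n$ particles start outside $K(\Phi)$.

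In such a configuration the path of $\Phi$ touches particle $i_j$ at time $t_j$, with normal $\nu_j$, and stays at distance greater than $\eps$ from the background otherwise. By \eqref{eq-vj} it obeys the collision rule. So the configuration is regular and its history is $\Phi$. In particular both $\Phi$ and $\mathbf i$ can be read off from the motion, and the events $E_{\mathbf i}$ are disjoint. The same reasoning, with the remaining particles deleted, shows that $\Theta$ is injective on $A$.

We may therefore integrate out the remaining particles and change variables by lemma~\ref{lem-jacobian}. This gives
\begin{align*}
\mathbb P(E_{\mathbf i})&=\int_A(1-\kappa)^{N-n}f_0(x_0,v_0)\prod_{j=1}^n\eps^2g_0(w_j)\,(v_{j-1}-w_j)\cdot\nu_j\dd\Phi\\
&=N^{-n}\int_A(1-\kappa)^{N-n}e^{\Lambda}P\dd\Phi .
\end{align*}
Sum over the $N(N-1)\cdots(N-n+1)$ lists $\mathbf i$, and use $(1-\kappa)^{N-n}\ge(1-\kappa)^N$ together with lemma~\ref{lem-tube}.
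\end{proof}

\section{Convergence}\label{sec:conv}

It remains to show that the restriction to good histories costs nothing in the limit. This is where the tangential velocities are used.

\begin{prop}\label{prop-good}
Almost every history belongs to $\cG(\eps)$ for all sufficiently small $\eps>0$.
\end{prop}

\begin{proof}
We first show that almost every history belongs to $\cG(0)$. Fix $n$ and $j$, write $w_j=a\nu_j+u$ with $u\perp\nu_j$, and freeze all variables except $u$. By \eqref{eq-vj} the path does not depend on $u$. On each interval $[t_i,t_{i+1}]$, $0\le i\le n$, we therefore have
\[
r_j(s)=(s-t_j)(w_j-v_i)-c_i
\]
with vectors $v_i$ and $c_i$ that depend neither on $s$ nor on $u$. If $r_j(s)=k\in\Z^3$ for some $s\ne t_j$ in this interval, then
\[
w_j\in v_i+\R\,(c_i+k).
\]
As $i$ and $k$ vary these are countably many fixed lines or points. They meet the plane $a\nu_j+\nu_j^\perp$, over which $w_j$ ranges, in a set of zero area. By Fubini's theorem $\cH\setminus\cG(0)$ is a null set.

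Now let $\Phi\in\cG(0)$ and fix $j$. Choose an open interval $I$ with $t_j\in I\subset(t_{j-1},t_{j+1})$ on which $|r_j|<1/4$. On the compact set $[0,T]\setminus I$ the distance from $r_j$ to $\Z^3$ has a positive minimum $d$, so the condition of definition~\ref{def-good} holds there once $\eps<d/2$. For $s\in I\setminus\{t_j\}$ we have $r_j(s)\ne0$. We also have $r_j(s)\cdot\nu_j\ge0$, because $(v_{j-1}-w_j)\cdot\nu_j>0$ and $(v_j-w_j)\cdot\nu_j=0$. Hence for $\eps<1/4$,
\[
\eps<|\eps\nu_j+r_j(s)|<\tfrac12 ,
\]
and the condition holds on $I\setminus\{t_j\}$ as well.
\end{proof}

\begin{thm}\label{thm-conv}
$\|\hat P^N-P\dd\Phi\|_{TV}\to0$ as $N\to\infty$.
\end{thm}

\begin{proof}
For a fixed history the numbers $n$ and $\Lambda$ are finite and independent of $N$. So \eqref{eq-rho} and proposition~\ref{prop-good} give $\rho_N\to1$ almost everywhere. By dominated convergence
\[
\delta_N:=\int_{\cH}(1-\rho_N)P\dd\Phi\to0 .
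\]
By theorems~\ref{thm-ideal} and~\ref{thm-emp}, the measures $P\dd\Phi$ and $\hat P^N$ have mass at most one and both dominate $\rho_NP\dd\Phi$, which has mass $1-\delta_N$. Their distance is therefore at most $2\delta_N$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
The statements about $f$ are in proposition~\ref{prop-linboltz}. Let $\mu_t$ be the image of $\rho_NP\dd\Phi$ under $\Phi\mapsto(x(t),v(t))$. It has mass $1-\delta_N$. By theorems~\ref{thm-ideal} and~\ref{thm-emp} it is dominated by $f_t$ and by $\hat f^N_t$, whatever was done with the irregular configurations. Hence $\|\hat f^N_t-f_t\|_{TV}\le2\delta_N$ for every $t\in[0,T]$.
\end{proof}

\section{Proof of auxiliary results}\label{sec:aux}

\subsection{The linear Boltzmann equation}

\begin{proof}[Proof of proposition~\ref{prop-linboltz}]
Let $\psi(v):=1+|v|$ and $C:=\pi\int(1+|w|)^2g_0(w)\dd w$. Then $\lambda\le C\psi$. By \eqref{eq-rule} we have $|v'|\le|v|+|w|$, and $\pi\int|w||v-w|g_0(w)\dd w\le C\psi(v)$. So \eqref{eq-weak} gives, for $h\ge0$,
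\begin{equation}\label{eq-moments}
\langle1,Q^+[h]\rangle=\langle\lambda,h\rangle,\qquad
\langle\psi,Q^+[h]\rangle\le\langle\lambda\psi,h\rangle+C\langle\psi,h\rangle .
\end{equation}
Next suppose that $h_t=S(t)h_0+\int_0^tS(t-s)q_s\dd s$ with $h_0,q\ge0$. The identity $e^{-t\lambda}+\int_0^t\lambda e^{-s\lambda}\dd s=1$ and Tonelli's theorem give, for every function $\chi\ge0$ of $v$ alone,
\begin{equation}\label{eq-balance}
\langle\chi,h_t\rangle+\int_0^t\langle\lambda\chi,h_s\rangle\dd s=\langle\chi,h_0\rangle+\int_0^t\langle\chi,q_s\rangle\dd s .
\end{equation}

\emph{Existence.} The operators in \eqref{eq-iterate} are positive, so $f^{(k)}$ increases with $k$. We claim that
\[
\langle\psi,f^{(k)}_t\rangle\le e^{Ct}\langle\psi,f_0\rangle\quad\text{for }t\le T,\qquad\int_0^T\langle\lambda\psi,f^{(k)}_s\rangle\dd s<\infty .
\]
This is trivial for $k=0$. If it holds for $k$, then \eqref{eq-balance} with $\chi=\psi$ and \eqref{eq-moments} give
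\[
\langle\psi,f^{(k+1)}_t\rangle+\int_0^t\langle\lambda\psi,f^{(k+1)}_s\rangle\dd s\le e^{Ct}\langle\psi,f_0\rangle+\int_0^t\langle\lambda\psi,f^{(k)}_s\rangle\dd s<\infty .
\]
The integral on the left is at least the one on the right, so the claim holds for $k+1$.

By monotone convergence $f:=\lim_kf^{(k)}$ satisfies \eqref{eq-duhamel} and $\langle\psi,f_t\rangle\le e^{Ct}\langle\psi,f_0\rangle$. In particular $\langle1,Q^+[f_t]\rangle=\langle\lambda,f_t\rangle$ is bounded on $[0,T]$. Since $S(t)$ is a strongly continuous family of contractions on $L^1$, it follows from \eqref{eq-duhamel} that $f$ is continuous in $L^1$. In \eqref{eq-balance} with $h=f$ and $\chi=1$ the two integrals are finite and equal, so $\langle1,f_t\rangle=1$.

\emph{Uniqueness.} Let $d$ be the difference of two solutions. Then
\[
|d_t|\le h_t:=\int_0^tS(t-s)Q^+[\,|d_s|\,]\dd s ,
\]
and \eqref{eq-balance} with $\chi=1$ gives
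\[
\langle1,|d_t|\rangle+\int_0^t\langle\lambda,|d_s|\rangle\dd s\le\int_0^t\langle\lambda,|d_s|\rangle\dd s<\infty .
\]
Hence $d=0$.
\end{proof}

\subsection{Mild solutions}\label{sec:mild}

Finally we compare definition~\ref{def-solution} with the notion of solution in \cite{mst}. By \eqref{eq-duhamel}, for almost every $(x,v)$ the function $t\mapsto f_t(x+tv,v)$ is absolutely continuous, with derivative $(Q^+[f_t]-\lambda f_t)(x+tv,v)$. Multiply it by $\varphi(x+tv,v)$, where $\varphi\in C^1_c(U\times\R^3)$, differentiate the product and integrate over time and phase space. With $F_t:=\int_0^tf_s\dd s$ this gives
\[
f_t-f_0=-v\cdot\partial_xF_t+Q^+[F_t]-\lambda F_t
\]
in the sense of distributions. The left hand side and the last two terms are in $L^1$, and therefore so is $v\cdot\partial_xF_t$. Thus $f$ is a mild solution in the sense of \cite[Definitions 3.3 and 3.4]{mst}.

\end{document}
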